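\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newcommand{\pot}{\mathrm{pot}}\newcommand{\harm}{\mathrm{harm}}\newcommand{\pos}{\mathrm{pos}}
\newcommand{\E}{\mathbb{E}}\newcommand{\R}{\mathbb{R}}\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Epot}{\mathcal{E}_{\pot}}\newcommand{\Eharm}{\mathcal{E}_{\harm}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\begin{document}
\title{Priority Coordination Games: A Short Proof of the Sharp Design Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a priority coordination game, $N$ agents each pick one of $K$ levels, are served by level with ties broken by index,
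and are paid according to their rank. Lin, Lan, Nguyen and Kawahara showed that for $K\ge3$ the harmonic component of
such a game carries at least $1/N$ of its incentive energy, with equality exactly for affine payoffs. Their proof treats
$K=3$, $K=4$ and $K\ge5$ separately and relies on root isolation, computer algebra and $25$ exact matrix certificates.
This paper gives a short proof of the full theorem that needs no computer and is the same for every $K\ge3$. The idea is
to bound the potential energy of each interaction order by the harmonic energy of the next order. For orders above one,
this follows from a single positive semidefinite kernel. For order one, it follows by separating a linear trend in the
agent index from the remainder. The same formulas show that with two levels the bound fails for every $N\ge7$.
\end{abstract}

%======================================================================
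\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{shared} resource, such as a junction or a communication channel, is often allocated by letting its
users declare priorities. If each user cares only about its place in the resulting queue, the declarations form a game.
Such a game is much easier to analyse when it can be replaced by a potential game \cite{monderer1996}. The Hodge
decomposition \cite{candogan2011} measures the cost of this replacement: the least squared error of any potential is
the energy of the \emph{harmonic} component of the game.

Lin, Lan, Nguyen and Kawahara \cite{lin2026} asked how small a designer can make this error by choosing the payoff
attached to each rank. For $N$ mutually conflicting agents and $K\ge3$ levels, they proved that the relative error is
at least $1/N$ and that only affine payoffs attain it \cite[Thm.~2]{lin2026}. Their proof has fourteen steps. It needs
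one argument for $K\ge5$, Sturm sequences for $K=4$, computer algebra for $K=3$, and $25$ rational certificates for
small pairs $(K,N)$. This paper asks: \emph{Is there one elementary reason for the bound, valid for all $K\ge3$?}

Write $\cP_m$ and $\cH_m$ for the potential and harmonic energies of the interactions among $m$ agents. The theorem
compares $\sum_m\cP_m$ with $(N-1)\sum_m\cH_m$. The proof in \cite{lin2026} compares $\cP_m$ with $\cH_m$ for $m\ge3$,
which leaves $\cH_2$ to pay for both $\cP_1$ and $\cP_2$. That last inequality is delicate; at $K=N=3$ it is an equality
for every payoff. We shift the comparison by one order, which leaves room for crude estimates.

\emph{Higher orders.} The payoffs have a constant sum, so what a group of agents gains, the outsiders lose. The loss
of an outsider is in turn controlled by its interaction with the group, which involves one more agent. This gives
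$\cP_m\le(N-m)\cH_{m+1}$ for $m\ge2$ (Proposition~\ref{prop:higher}).

\emph{First order.} The agents' own effects split into a linear trend in the agent index and a remainder, while
$\cH_2$ splits into two nonnegative parts. One part pays for the remainder, whatever $K$ is. The other pays for the
trend once there is a middle level. This gives $\cP_1\le(N-1)\cH_2+\frac14\cH_3$ (Proposition~\ref{prop:first}).

The contributions of this paper are as follows.
\begin{enumerate}
\item \emph{A short proof of the design limit} (Theorem~\ref{thm:main}), including the equality case, for all $N\ge2$
and $K\ge3$. It uses no result of \cite{lin2026}, and its main tools are the Cauchy--Schwarz inequality and the
eigenvalues of one triangular operator.
\item \emph{The failure for two levels} (Proposition~\ref{prop:two}). The counterexample of \cite{lin2026} at $N=7$ is
evaluated by hand, and the payoff $-r^2$ is shown to be a counterexample for every $N\ge8$. The range of $N$ for which
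the bound fails was left open in \cite{lin2026}.
\end{enumerate}

\subsection{Related Work}
\emph{The design limit.} The model, the theorem and, to our knowledge, its only earlier proof are in \cite{lin2026}.
We borrow several ideas from that paper and derive each of them again below: the splitting by interaction order, the
constant-sum identity, the product form of the payoff components and the sign of their cross terms, the bond vectors
with their sums $\Omega_j$, and the level form $\cZ$. The constant-sum identity also underlies its treatment of
continuous priorities. What we add is the shifted comparison, the observation that one kernel gives all the inner
products (Lemma~\ref{lem:kernel}), and the separation of the trend (Lemma~\ref{lem:trend}). Because of the last of
these, a triangle inequality (Lemma~\ref{lem:level}) can replace the sharp level inequality of \cite{lin2026}.

\emph{Classical tools.} The decomposition of a function of independent variables goes back to Hoeffding
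\cite{hoeffding1948}; see also \cite{efron1981}. Applying Cauchy--Schwarz to each of its components, as in
Proposition~\ref{prop:higher}, is the usual proof of the variance-drop lemma \cite{madiman2007}. The kernel of
Lemma~\ref{lem:kernel} is a one-pair kernel in the sense of \cite{gantmacher2002}. The Poincar\'e inequality in
Lemma~\ref{lem:trend} comes from the difference equation of the discrete Chebyshev polynomials
\cite[Sec.~9.5]{koekoek2010}. These polynomials also single out linear functions in a different extremal problem for
discrete order statistics \cite{papadatos2022}.

\subsection{Organisation and Notation}
\emph{Organisation.} Section~\ref{sec:setup} defines the game and its energies. Section~\ref{sec:main} states the
theorem and outlines the proof, which occupies Section~\ref{sec:proof}. Section~\ref{sec:two} treats $K=2$; the
arithmetic of one example is in the Appendix.

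\emph{Notation.} We put $[N]=\{0,\dots,N-1\}$, $n=N-1$ and $\Delta f(r)=f(r+1)-f(r)$. The all-ones vector is $\one$, and
$\one[\cdot]$ is an indicator. Profiles are uniformly distributed, $\|v\|^2=\E[v^2]$ for a function $v$ of the profile,
and $A_i$ is the average over coordinate $i$. For $U\subseteq[N]$, the Hoeffding component of $v$ is
$[v]_U=\prod_{j\in U}(I-A_j)\prod_{j\notin U}A_j\,v$. The $A_j$ are commuting orthogonal projections, so these
components are orthogonal and sum to $v$.

%======================================================================
\section{Model and Problem Statement}\label{sec:setup}
This section defines the game and the two energies, and then sorts the energies by interaction order.

\subsection{Priority Games}
Each agent $i\in[N]$ picks a level $s_i\in[K]$, where $N,K\ge2$. Higher levels are served first, and on a tie the smaller
index is served first; any total-order tie-breaking protocol takes this form after relabelling. It is convenient to
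reverse the levels, $x_i=K-1-s_i$, and to call the pair $(x_i,i)$ the \emph{slot} of agent $i$. Agents are then served
in the lexicographic order of their slots. For a function $f:[N]\to\R$, the payoffs are
\[
u_i=f(\pos_i),\qquad \pos_i=\#\{j:(x_j,j)<(x_i,i)\}.
\]
No monotonicity of $f$ is assumed.

\subsection{Energies and the Design Problem}
An edge of the game graph joins two profiles $s,s'$ that differ in one coordinate $i$, with $s_i<s_i'$. For a function
$\phi$ of the profile, let
\[
\mathcal E(\phi)=\sum_{\text{edges}}\big[u_i(s')-u_i(s)-\phi(s')+\phi(s)\big]^2 .
\]
The Hodge decomposition is the orthogonal projection of the payoff differences onto the differences of potentials.
Its \emph{harmonic} and \emph{potential energies} are therefore $\Eharm=\min_\phi\mathcal E(\phi)$ and
$\Epot=\mathcal E(0)-\Eharm$. The \emph{potential share} is $\rho_\pot=\Epot/(\Epot+\Eharm)$, and the design problem is to
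maximise it over nonconstant $f$. Both energies are quadratic forms in the increments $F_j=f(j-1)-f(j)$, $1\le j\le n$.
As in \cite{lin2026}, define the symmetric matrix $Q_K$ by
\begin{equation}\label{eq:Q}
F^\top Q_KF=\tfrac nN(\Epot+\Eharm)-\Epot=\tfrac1N\,(n\Eharm-\Epot).
\end{equation}

\subsection{Energies by Interaction Order}
For nonempty $U\subseteq[N]$, put
\[
g_U=\sum_{i\in U}[u_i]_U,\qquad \cP_U=\frac{\|g_U\|^2}{|U|},\qquad \cH_U=\sum_{i\in U}\|[u_i]_U\|^2-\cP_U\ \ge0 .
\]
Let $\cP_m$ and $\cH_m$ be the sums of $\cP_U$ and $\cH_U$ over $|U|=m$. Note that $\cH_1=0$.

\begin{lemma}[Splitting by order]\label{lem:orders}
$\Epot=K^{N+1}\sum_m\cP_m$ and $\Eharm=K^{N+1}\sum_m\cH_m$. Moreover, for nonempty $U$,
\begin{equation}\label{eq:cons}
g_U=-\sum_{i\notin U}[u_i]_U .
\end{equation}
\end{lemma}
\begin{proof}
A function $v$ on $[K]$ satisfies $\sum_{x<y}(v(x)-v(y))^2=K^2\Var v$. Applying this along each coordinate gives
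\[
K^{-(N+1)}\mathcal E(\phi)=\sum_i\|(I-A_i)(u_i-\phi)\|^2=\sum_U\sum_{i\in U}\|[u_i]_U-[\phi]_U\|^2 .
\]
The term of $U$ equals $\cP_U+\cH_U$ at $\phi=0$. Its minimum is $\cH_U$, attained at $[\phi]_U=g_U/|U|$. Finally, the
positions are a permutation of $[N]$, so $\sum_iu_i$ is constant, which gives \eqref{eq:cons}.
\end{proof}

%======================================================================
\section{The Design Limit}\label{sec:main}
This section states the result of \cite{lin2026} and describes how we prove it.

\begin{theorem}[Design limit; {\cite[Thm.~2]{lin2026}}]\label{thm:main}
Let $N\ge2$ and $K\ge3$. Every nonconstant $f$ has $\rho_\pot\le(N-1)/N$, with equality iff $f$ is affine. Equivalently,
$Q_K\succeq0$ and $\ker Q_K=\operatorname{span}(\one)$.
\end{theorem}

The accompanying statement in \cite{lin2026}, that $K\ge3$ cannot be dropped, is Proposition~\ref{prop:two}(a) below.
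The proof of the theorem has three stages.
\begin{enumerate}
\item \emph{One kernel} (Section~\ref{sec:kernel}). The energies of every set of at least two agents are expressed
through one positive semidefinite kernel on slots.
\item \emph{Higher orders} (Section~\ref{sec:higher}). A bound on the row sums of this kernel controls $\cP_m$ for
$m\ge2$.
\item \emph{First order} (Section~\ref{sec:first}). The trend and the remainder of the own effects are bounded
separately, which controls $\cP_1$.
\end{enumerate}
Section~\ref{sec:assembly} adds up the bounds and identifies the equality case.

%======================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Stage 1: One Kernel}\label{sec:kernel}
Fix $U\subseteq[N]$ with $|U|\ge2$, and consider the slots $t=(x,i)\in[K]\times U$. Agent $j\ne i$ precedes $t$ with
probability $p_j(t)=(x+\one[j<i])/K$. Define
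\[
a(t)=\prod_{j\in U\setminus i}p_j(t),\qquad b(t)=\prod_{j\in U\setminus i}\big(1-p_j(t)\big),\qquad
\Gamma(t,t')=\min\{a(t),a(t')\}\cdot\min\{b(t),b(t')\}.
\]
The kernel $\Gamma$ is positive semidefinite, because $\Gamma(t,t')$ is the area of the intersection of the rectangles
$[0,a(t)]\times[0,b(t)]$ and $[0,a(t')]\times[0,b(t')]$. Passing from one slot of $U$ to the next either raises one
factor of $a$ by $1/K$ or leaves all factors unchanged. Hence $a$ is nondecreasing, $b$ is nonincreasing, and
\begin{equation}\label{eq:onepair}
\Gamma(t,t')=a(t)\,b(t')\qquad\text{for } t\le t'.
\end{equation}
The payoff enters through
\[
D_U(t)=\E\big[\Delta^{|U|-1}f\big(\#\{j\notin U:(x_j,j)<t\}\big)\big].
\]

\begin{lemma}[Energies of a set of agents]\label{lem:kernel}
Let $K\ge2$, and put
\[
\Phi_U=\frac1K\sum_t\Gamma(t,t)D_U(t)^2,\qquad \Lambda_U=\frac1{K^2}\sum_{t,t'}\Gamma(t,t')D_U(t)D_U(t')\ \ge0 .
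\]
Let $\Psi_U$ be the part of $\Lambda_U$ in which $t$ and $t'$ belong to the same agent. Then
\begin{equation}\label{eq:gram}
\sum_{i\in U}\|[u_i]_{U\setminus i}\|^2=\Psi_U,\qquad \sum_{i\in U}\|[u_i]_U\|^2=\Phi_U-\Psi_U,\qquad
\|g_U\|^2=\Phi_U-\Lambda_U .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the components.} Let $\xi_j(t)=\one[(x_j,j)<t]$. Given the slot $t$ of agent $i$, we have
$u_i=f(\sum_{j\ne i}\xi_j(t))$ with independent $\xi_j(t)$. For any function $v$,
$(I-A_j)v(\xi_j)=(\xi_j-p_j)\Delta v(0)$. Applying $I-A_j$ for $j\in U\setminus i$ and $A_j$ for $j\notin U$ therefore
turns $u_i$ into
\begin{equation}\label{eq:Y}
Y_i=D_U(t)\prod_{j\in U\setminus i}\big(\xi_j(t)-p_j(t)\big),\qquad t=(x_i,i).
\end{equation}
Thus $[u_i]_{U\setminus i}=A_iY_i$ and $[u_i]_U=(I-A_i)Y_i$. We use repeatedly that, for $t\le t'$, the covariance of
$\xi_j(t)$ and $\xi_j(t')$ is $p_j(t)(1-p_j(t'))$.

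\emph{Step 2: one agent.} For two slots $t\le t'$ of agent $i$, these covariances multiply to $a(t)b(t')=\Gamma(t,t')$.
Hence $\sum_i\|Y_i\|^2=\Phi_U$ and $\sum_i\|A_iY_i\|^2=\Psi_U$, which gives the first two identities.

\emph{Step 3: two agents.} For $i\ne k$ in $U$ we have $A_kY_i=A_iY_k=0$, so
$\langle[u_i]_U,[u_k]_U\rangle=\langle Y_i,Y_k\rangle$. Condition on the slots $t$ of $i$ and $t'$ of $k$, and say
$t<t'$. The factor $j=k$ of $Y_i$ equals $-p_k(t)$, and the factor $j=i$ of $Y_k$ equals $1-p_i(t')$. Every other
$j\in U$ contributes $p_j(t)(1-p_j(t'))$ in expectation. The product of these is $-a(t)b(t')=-\Gamma(t,t')$. So the
cross terms of $\|g_U\|^2$ add up to $-(\Lambda_U-\Psi_U)$, which gives the third identity.
\end{proof}

Both remaining stages use the covariance of the indicators $\one[x<c]$ and $\one[x<c']$ for $x$ uniform on $[K]$,
\[
\kappa(c,c')=\min(c,c')\,\big(K-\max(c,c')\big)/K^2,\qquad 0\le c,c'\le K .
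\]
For $0<c<K$, the ratio $w_c(c')=\kappa(c,c')/\kappa(c,c)$ is a tent function: it equals $c'/c$ for $c'\le c$ and
$(K-c')/(K-c)$ for $c'\ge c$. Summing over the two sides of the tent gives
\begin{equation}\label{eq:tent}
\sum_{c'=0}^Kw_c(c')=\frac K2,\qquad \sum_{c'=0}^Kw_c(c')^2=\frac K3+\frac K{6c(K-c)} .
\end{equation}

\subsection{Stage 2: Higher Orders}\label{sec:higher}

\begin{proposition}[Higher orders]\label{prop:higher}
Let $K\ge3$. Then $\cH_U\ge\Phi_U/4$ whenever $|U|\ge3$. Moreover $\cP_N=0$, and
\begin{equation}\label{eq:higher}
\cP_m\le(N-m)\,\cH_{m+1}\qquad\text{for }2\le m<N .
\end{equation}
\end{proposition}
\begin{proof}
Let $|U|\ge3$, and let $t=(x,i)$ have $\Gamma(t,t)>0$; the other rows of $\Gamma$ vanish. Put $c_j=Kp_j(t)$, so that
$0<c_j<K$. For a slot $t'=(x',i)$ of the same agent,
\[
\frac{\Gamma(t,t')}{\Gamma(t,t)}=\prod_{j\in U\setminus i}w_{c_j}(c_j+x'-x).
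\]
There are at least two factors, all in $[0,1]$, so the product is at most the mean of the squares of the first two.
Since $c(K-c)\ge2$ for $0<c<K$, \eqref{eq:tent} gives $\sum_{x'}\Gamma(t,t')\le\frac{5K}{12}\Gamma(t,t)$. With
$2D_U(t)D_U(t')\le D_U(t)^2+D_U(t')^2$, this yields $\Psi_U\le\frac5{12}\Phi_U$. By \eqref{eq:gram} and $\Lambda_U\ge0$,
\[
\cH_U\ \ge\ \Phi_U-\Psi_U-\tfrac13\Phi_U\ \ge\ \tfrac14\Phi_U\ \ge\ \tfrac12\Psi_U .
\]
Next, \eqref{eq:cons} gives $\cP_N=0$. For $2\le m<N$, it gives, by Cauchy--Schwarz and \eqref{eq:gram},
\[
\cP_m\le\frac{N-m}m\sum_{|T|=m}\sum_{i\notin T}\|[u_i]_T\|^2=\frac{N-m}m\sum_{|U|=m+1}\Psi_U
\le\frac{2(N-m)}m\,\cH_{m+1}.\qedhere
\]
\end{proof}

\subsection{Stage 3: First Order}\label{sec:first}
We first write out Lemma~\ref{lem:kernel} for pairs. For $1\le k\le n$ and $x\in[K]$, define the \emph{bond vectors}
\[
D_k(x)=\E\,\Delta f\Big(\Bin\big(k-1,\tfrac{x+1}K\big)+\Bin\big(n-k,\tfrac xK\big)\Big),
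\]
with independent binomials. Their two shifts $H_k,G_k\in\R^{K-1}$ are $H_k(c)=D_k(c)$ and $G_k(c)=D_k(c-1)$, for
$1\le c\le K-1$. On $\R^{K-1}$ we use the quadratic forms
\begin{align}
|v|_\kappa^2&=\sum_{c,c'}\kappa(c,c')v(c)v(c')=\Var_x\Big(\sum_{c>x}v(c)\Big),\label{eq:knorm}\\
\cZ(v)&=K\sum_c\kappa(c,c)v(c)^2-2|v|_\kappa^2=2\sum_{c<c'}\kappa(c,c')\big(v(c)-v(c')\big)^2 .\label{eq:Z}
\end{align}
The last equality holds because row $c$ of $\kappa$ sums to $K\kappa(c,c)/2$, by \eqref{eq:tent}. Finally, put
\begin{equation}\label{eq:OBZ}
\Omega_j=\sum_{k\le j}H_k+\sum_{k>j}G_k\quad(j\in[N]),\qquad B=\sum_{k\le l}|H_k+G_l|_\kappa^2,\qquad
Z=\sum_k\big[(N-k)\cZ(H_k)+k\cZ(G_k)\big].
\end{equation}

\begin{lemma}[The two lowest orders]\label{lem:pairs}
For all $N,K\ge2$,
\[
K^2\cP_1=\sum_j|\Omega_j|_\kappa^2,\qquad 2K^2\cH_2=Z+B,\qquad 2K^2\cP_2=Z+\sum_{k\le l}|H_k-G_l|_\kappa^2 .
\]
\end{lemma}
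\begin{proof}
Let $U=\{i,j\}$ with $i<j$, and put $(k,l)=(i+1,j)$; these pairs run over $1\le k\le l\le n$. Give each slot $t$ of $U$
the label $c=Ka(t)$. Then $\Gamma$ becomes $\kappa$, and the labels $0$ and $K$ contribute nothing. Outside $U$ there
are $k-1$ agents with index below $i$, and $l-1$ with index below $j$. So, as a function of $c$, $D_U$ equals $H_k$ on
the slots of $i$ and $G_l$ on the slots of $j$. Hence
\[
K^2\Psi_U=|H_k|_\kappa^2+|G_l|_\kappa^2,\qquad K^2\Phi_U=\cZ(H_k)+\cZ(G_l)+2K^2\Psi_U,\qquad
K^2\Lambda_U=|H_k+G_l|_\kappa^2 .
\]
Inserting these into \eqref{eq:gram} and summing over $k\le l$ gives the formulas for $\cH_2$ and $\cP_2$.

For distinct $i,j$, \eqref{eq:Y} gives $[u_i]_{\{j\}}=A_iY_i=K^{-1}\sum_c(\one[x_j<c]-c/K)\,v(c)$, where $v=H_{i+1}$ if
$i<j$ and $v=G_i$ if $i>j$. The sum of these vectors over $i\ne j$ is $\Omega_j$. By \eqref{eq:cons} and
\eqref{eq:knorm}, $K^2\|g_{\{j\}}\|^2=|\Omega_j|_\kappa^2$.
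\end{proof}

The quantity $B$ alone cannot control $\cP_1$. Adding a fixed vector to every $H_k$ and subtracting it from every $G_k$
leaves $B$ unchanged, but adds a linear trend to $j\mapsto\Omega_j$. The next lemma shows that this is the only
obstruction. Let $\pi_k=6k(N-k)/[N(N^2-1)]$; these weights sum to one and have mean $\sum_kk\pi_k=N/2$.

\begin{lemma}[Trend and remainder]\label{lem:trend}
Let $N\ge3$. For arbitrary vectors $H_k,G_k\in\R^{K-1}$, define $\Omega_j$ and $B$ by \eqref{eq:OBZ}, and let
$\theta=\sum_k\pi_k(H_k-G_k)$. Then
\begin{equation}\label{eq:trend}
\sum_j|\Omega_j|_\kappa^2\ \le\ \frac n2\,B+\frac{N(N^2-1)}{12}\,|\theta|_\kappa^2 .
\end{equation}
\end{lemma}
\begin{proof}
After diagonalising $\kappa$, we may assume that $H_k,G_k$ are real numbers and that the norm is the absolute value.

\emph{Step 1: removing the trend and the mean.} We have $\Omega_k-\Omega_{k-1}=H_k-G_k$ and
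$\sum_{j\ge k}(j-\frac n2)=\frac12k(N-k)$. Hence
\[
\sum_j\big(j-\tfrac n2\big)\Omega_j=\frac{N(N^2-1)}{12}\,\theta=\theta\sum_j\big(j-\tfrac n2\big)^2 ,
\]
so $\theta$ is the least-squares slope of $\Omega$. Replacing $(H_k,G_k)$ by $(H_k-\frac\theta2,G_k+\frac\theta2)$
subtracts $\theta(j-\frac n2)$ from $\Omega_j$ and lowers both sides of \eqref{eq:trend} by the same amount. So we may
assume $\theta=0$. Next, $\sum_j\Omega_j=\sum_{k\le l}(H_k+G_l)$; call this number $nN\gamma$. Subtracting $\gamma$ from
all $H_k$ and $G_k$ centres both the $N$ numbers $\Omega_j$ and the $nN/2$ numbers $H_k+G_l$, and lowers both sides by
$n^2N\gamma^2$. So we may assume that $\Omega$ is orthogonal to the affine functions on $[N]$.

\emph{Step 2: a Poincar\'e inequality.} The form $\mathcal D(v)=\sum_{k=1}^nk(N-k)(v_k-v_{k-1})^2$ on $\R^N$ is
represented by the symmetric operator
\[
(\mathsf Lv)_j=j(N-j)(v_j-v_{j-1})-(j+1)(N-j-1)(v_{j+1}-v_j).
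\]
It maps $j^p$ to $p(p+1)j^p$ plus terms of lower degree. Its eigenvalues on the orthogonal complement of the affine
functions are therefore $p(p+1)$ with $2\le p\le n$. Hence $\mathcal D(\Omega)\ge6\sum_j\Omega_j^2$.

\emph{Step 3: one square per bond.} Let $\eta_j=\sum_{k\le j}H_k$ and $\zeta_j=\sum_{k>j}G_k$, so that
$\Omega_j=\eta_j+\zeta_j$ and $\eta_0=\zeta_n=0$. For $1\le k\le n$, put
\[
z_k=\eta_k+\zeta_{k-1}=\Omega_k+G_k=\Omega_{k-1}+H_k .
\]
Expanding the squares gives $\sum_kz_k^2-\sum_j\Omega_j^2=2\sum_l\eta_lG_l=2\sum_{k\le l}H_kG_l$. Therefore
\begin{equation}\label{eq:zsum}
\sum_k\big[z_k^2+kG_k^2+(N-k)H_k^2\big]=B+\sum_j\Omega_j^2 .
\end{equation}
Apply Lagrange's identity to the numbers $z_k,G_k,H_k$ with weights $1,k,N-k$. Their pairwise differences are
$\Omega_k$, $\Omega_{k-1}$ and $\Omega_k-\Omega_{k-1}$, so
\[
(N+1)\big[z_k^2+kG_k^2+(N-k)H_k^2\big]=\big(z_k+kG_k+(N-k)H_k\big)^2
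+k\Omega_k^2+(N-k)\Omega_{k-1}^2+k(N-k)(\Omega_k-\Omega_{k-1})^2 .
\]
Drop the first square on the right and sum over $k$. Each $\Omega_j^2$ receives total weight $N-1$. By \eqref{eq:zsum}
and Step~2,
\[
(N+1)B\ \ge\ \mathcal D(\Omega)-2\sum_j\Omega_j^2\ \ge\ 4\sum_j\Omega_j^2 .
\]
Since $(N+1)/4\le n/2$ for $N\ge3$, this proves \eqref{eq:trend}.
\end{proof}

It remains to pay for the trend with $Z$. This is where a middle level is needed.

\begin{lemma}[Level inequality]\label{lem:level}
Let $K\ge3$ and $D\in\R^K$, with shifts $H(c)=D(c)$ and $G(c)=D(c-1)$. Then
$|H-G|_\kappa^2\le\frac32\big[\cZ(H)+\cZ(G)\big]$.
\end{lemma}
\begin{proof}
Put $e_{xy}=(D(x)-D(y))^2/K^2$. By \eqref{eq:knorm}, $|H-G|_\kappa^2=\Var D=\sum_{x<y}e_{xy}$. Let $\Sigma$ be this sum
without the term $e_{0,K-1}$. In \eqref{eq:Z} every $\kappa(c,c')$ is at least $K^{-2}$, and every pair of levels other
than $(0,K-1)$ occurs in $\cZ(H)$ or in $\cZ(G)$. So $2\Sigma\le\cZ(H)+\cZ(G)$. Also
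$e_{0,K-1}\le2(e_{01}+e_{1,K-1})\le2\Sigma$, so $|H-G|_\kappa^2\le3\Sigma$.
\end{proof}

\begin{proposition}[First order]\label{prop:first}
For $N\ge3$ and $K\ge3$, $\cP_1\le n\,\cH_2+\frac14\cH_3$.
\end{proposition}
\begin{proof}
The vectors $\bar H=\sum_k\pi_kH_k$ and $\bar G=\sum_k\pi_kG_k$ are the shifts of $\sum_k\pi_kD_k$, and
$\theta=\bar H-\bar G$. Since $\pi$ has mean $N/2$,
\[
\sum_k\frac{\pi_k^2}{N-k}=\sum_k\frac{\pi_k^2}k=\frac3{N^2-1}.
\]
The form $\cZ$ is positive semidefinite, so Cauchy--Schwarz gives $\cZ(\bar H)+\cZ(\bar G)\le3Z/(N^2-1)$. By
Lemma~\ref{lem:level}, $|\theta|_\kappa^2\le9Z/[2(N^2-1)]$. Lemmas~\ref{lem:pairs} and~\ref{lem:trend} now yield
\[
K^2\cP_1\ \le\ \frac n2B+\frac{3N}8Z\ =\ nK^2\cH_2+\frac{4-N}8Z .
\]
By Lemma~\ref{lem:pairs} and \eqref{eq:higher}, $0\le Z\le2K^2\cP_2\le2K^2(N-2)\cH_3$. Since $(4-N)(N-2)\le1$, the last
term of the display is at most $\frac14K^2\cH_3$.
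\end{proof}

\subsection{Assembly}\label{sec:assembly}
Let $K\ge3$, and regard the nonconstant function $f$ as a polynomial of degree $d$, with $1\le d\le n$.

Suppose that $d=1$, with $\Delta f\equiv\gamma\ne0$. Then $D_U=0$ for $|U|\ge3$, so these orders carry no energy. Also
$H_k=G_k=\gamma\one$, and Lemma~\ref{lem:pairs} gives
\[
K^2\cP_1=Nn^2\gamma^2|\one|_\kappa^2,\qquad K^2\cH_2=Nn\gamma^2|\one|_\kappa^2>0,\qquad \cP_2=0 .
\]
Hence $\Epot=n\Eharm>0$, that is, $\rho_\pot=(N-1)/N$.

Suppose that $d\ge2$, so that $N\ge3$. Adding the bounds of Propositions~\ref{prop:higher} and~\ref{prop:first} gives
\begin{equation}\label{eq:gap}
n\sum_m\cH_m-\sum_m\cP_m\ \ge\ \sum_{m\ge3}(m-2)\cH_m-\tfrac14\cH_3\ \ge\ \tfrac34\sum_{m\ge3}\cH_m .
\end{equation}
Take any $U$ with $|U|=d+1$. Then $D_U$ is the nonzero constant $\Delta^df$. At a slot $t=(1,i)$ every $p_j(t)$ is $1/K$
or $2/K$, so $\Gamma(t,t)>0$. Thus $\cH_U\ge\Phi_U/4>0$, and the right-hand side of \eqref{eq:gap} is positive. By
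Lemma~\ref{lem:orders}, $\Epot<n\Eharm$, that is, $\rho_\pot<(N-1)/N$.

The statement about $Q_K$ follows from \eqref{eq:Q}, since $f$ is affine iff $F\in\operatorname{span}(\one)$.
\hfill$\square$

%======================================================================
\section{Two Priority Levels}\label{sec:two}
This section shows that the hypothesis $K\ge3$ is necessary. Lemmas~\ref{lem:orders}--\ref{lem:pairs} hold for $K=2$,
where they become explicit.

Let $K=2$ and $|U|=m\ge2$, and put $\alpha=\min U$ and $\beta=n-\max U$. There are $\binom{N-2-\alpha-\beta}{m-2}$ sets
with given $\alpha,\beta\ge0$, where $\alpha+\beta\le N-m$. The kernel $\Gamma$ is supported on the two slots
$(0,\max U)$ and $(1,\min U)$, on which all its entries equal $4^{1-m}$. The values of $D_U$ at these slots are
\[
L_\beta=\E\,\Delta^{m-1}f\big(\Bin(N-m-\beta,\tfrac12)\big),\qquad
R_\alpha=\E\,\Delta^{m-1}f\big(\alpha+\Bin(N-m-\alpha,\tfrac12)\big).
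\]
Lemmas~\ref{lem:kernel} and~\ref{lem:pairs} give
\begin{equation}\label{eq:two}
\cP_U+\cH_U=\frac{L_\beta^2+R_\alpha^2}{4^m},\qquad \cP_U=\frac{(L_\beta-R_\alpha)^2}{m\,4^m},\qquad
\cP_1=\frac1{16}\sum_j\Omega_j^2,
\end{equation}
where $\Omega_j=\sum_{\alpha<j}R_\alpha+\sum_{\beta<n-j}L_\beta$ is formed from the values for $m=2$.

\begin{proposition}[Failure for two levels]\label{prop:two}
Let $K=2$.
\begin{enumerate}
\item[(a)] For $N=7$, the increments $F=(9,8,6,4,2,1)$ of \cite{lin2026} give $F^\top Q_2F=-7237/480$ and
$\rho_\pot=53454277/62354880>6/7$.
\item[(b)] For every $N\ge8$, the strictly decreasing payoff $f(r)=-r^2$ has $\rho_\pot>(N-1)/N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is the evaluation of \eqref{eq:two} given in the Appendix. For (b) we may take $f(r)=r^2$, since the energies
do not depend on the sign of $f$. For $m=2$ we have $L_\beta=n-\beta$ and $R_\alpha=n+\alpha$, whence
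$\Omega_j=n^2+(N-2)(j-\frac n2)$. For $m=3$ we have $L_\beta=R_\alpha=2$, and the higher orders vanish. Put
$c_N=N(N-1)(N-2)/12$. Over $\alpha+\beta\le N-2$, the sums of $(\alpha-\beta)^2$ and $(\alpha+\beta)^2$ are $(N+1)c_N$ and
$(3N-5)c_N$. Hence $\cP_3=0$ and
\begin{align*}
32\cP_1&=2Nn^4+2(N-2)(N+1)c_N, & 32\cP_2&=(3N-5)c_N,\\
32\cH_2&=2Nn^3+(N+1)c_N, & 32\cH_3&=8c_N .
\end{align*}
It follows that $n\sum_m\cH_m-\sum_m\cP_m=N(7-N)c_N/32$, which is negative for $N\ge8$.
\end{proof}

\begin{remark}[The exact range]\label{rem:range}
An exact computation reported in \cite{lin2026}, which we have not repeated, gives $Q_2\succeq0$ for $N\le6$. Together
with Proposition~\ref{prop:two}, it shows that for two levels the bound fails precisely when $N\ge7$.
\end{remark}

%======================================================================
\section{Conclusion}
This paper has reduced the design limit of \cite{lin2026} to two inequalities that compare the potential energy of one
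interaction order with the harmonic energy of higher orders. Both have elementary proofs that are uniform in $K\ge3$,
and the slack left in \eqref{eq:gap} settles the equality case. The argument relies on the constant sum of the payoffs
and on the total order of the slots. It therefore does not address the questions raised in \cite{lin2026} about other
conflict graphs and about cyclic tie-breaking.

%======================================================================
\appendix[Proof of Proposition~\ref{prop:two}(a)]
Here $\Delta f=-(9,8,6,4,2,1)$. For each $m$, repeatedly averaging adjacent entries of $\Delta^{m-1}f$ produces a
triangular array, whose left and right sides, read from the apex, are $(L_\beta)$ and $(R_\alpha)$. They are listed in
Table~\ref{tab:witness}. The row $m=2$ gives
\[
-16\,\Omega=(689,625,554,480,406,335,271),
\]
and the sum of the squares of these numbers is the entry for $m=1$. The other energies are the sums of \eqref{eq:two}
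over $\alpha+\beta\le7-m$ with weights $\binom{5-\alpha-\beta}{m-2}$.

\begin{table}[ht]\centering
\caption{The example with $K=2$ and $N=7$, order by order.}\label{tab:witness}
\begin{tabular}{@{}cllrr@{}}\toprule
$m$ & $2^{6-m}(L_0,L_1,\dots)$ & $2^{6-m}(R_0,R_1,\dots)$ & $4^6(\cP_m+\cH_m)$ & $4^6\,\cP_m$\\\midrule
1 & & & $1753164$ & $1753164$\\
2 & $-(80,95,110,124,136,144)$ & $-(80,65,50,36,24,16)$ & $310602$ & $28566$\\
3 & $(15,15,14,12,8)$ & $(15,15,14,12,8)$ & $14594$ & $54$\\
4 & $(0,1,2,4)$ & $-(0,1,2,4)$ & $84$ & $49/2$\\
5 & $-(1,1,2)$ & $-(1,1,2)$ & $48$ & $2/5$\\
6 & $(0,1)$ & $-(0,1)$ & $2$ & $1/3$\\
7 & $-1$ & $-1$ & $2$ & $0$\\\midrule
sum & & & $2078496$ & $53454277/30$\\\bottomrule
\end{tabular}
\end{table}

The ratio of the two totals is $\rho_\pot=53454277/62354880$. By \eqref{eq:Q} and Lemma~\ref{lem:orders},
\[
F^\top Q_2F=\frac{2^8}{4^6}\Big(\frac67\cdot2078496-\frac{53454277}{30}\Big)=-\frac{7237}{480}.
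\]
\hfill$\square$

\end{document}
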